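\documentclass[preprint,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\T}{^{\mathsf T}}
\begin{document}
\begin{frontmatter}
\title{The constant in Beck's bound for signed sums of unit vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Give independent fair signs to $n$ unit vectors in $\R^d$. Beck proved that the sum has length at most $\sqrt d$ with probability at least $c_dn^{-d/2}$. We show that the best constant for large $n$ is $(8d/\pi)^{d/2}$, up to a factor independent of the dimension. This settles, to within that factor, a problem raised by Hollom, Portier and Souza. In particular, no family improves on copies of an orthonormal basis by more than an absolute constant. For every $n\ge d$ we also prove the lower bound $(d/(108n))^{d/2}$, which holds in every norm at radius $d$. The proofs count vertices of a cube section and lattice points in a ball. Lattices close to the cubic one are handled by a moment estimate for the Gram matrix.
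\end{abstract}
\end{frontmatter}

\section{Introduction}
Let $V=[v_1,\ldots,v_n]\in\R^{d\times n}$ have columns of Euclidean length at most one. For $\varepsilon$ uniform on $\{\pm1\}^n$, write
$p(V)=\Prob(\norm{V\varepsilon}\le\sqrt d)$.
An orthonormal basis shows that the radius cannot be reduced. Bounding $p(V)$ from below is the reverse Littlewood--Offord problem, which goes back to a planar question of Erd\H os \cite{erdos}. Beck \cite{beck} proved that $p(V)\ge c_dn^{-d/2}$ for some $c_d>0$ (see also \cite[Theorem~1.2]{hps}). He, Ju\v skevi\v cius, Narayanan and Spiro gave an elementary proof for $d=2$ \cite{hjns}. The power of $n$ is optimal, so the remaining quantity is
\[
 f(d)=\liminf_{n\to\infty}\ n^{d/2}\inf_V p(V),
\]
where $V$ ranges over families of $n$ unit vectors.

Beck, and later the authors of \cite{hjns}, asked for this constant in the plane. Hollom, Portier and Souza raised the problem in every dimension \cite[Section~1.1]{hps}. They showed that copies of an orthonormal basis beat copies of a regular simplex by a factor exponential in $d$. They also showed that a small simplex glued to an orthonormal frame gains a further constant factor \cite[Theorems~1.14 and~1.15]{hps}. It was left open how much more can be gained. These constructions bound $f(d)$ from above, and we know of no earlier lower bound that gives even the order of $f(d)^{1/d}$. We determine $f(d)$ itself up to an absolute factor.

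\begin{theorem}\label{th:main}
There is an absolute constant $c>0$ with the following property. For every $d\ge1$ there is $n_0(d)$ such that, if $n\ge n_0(d)$ and $\norm{v_i}\le1$ for every $i$, then
\[
 \Prob\Big(\Big\lVert\sum_{i=1}^n\varepsilon_iv_i\Big\rVert\le\sqrt d\Big)\ge c\Big(\frac{8d}{\pi n}\Big)^{d/2}.
\]
\end{theorem}

For the matching example, take $m_i=n/d+O(1)$ copies of $e_i$ for each $i$. If $n\equiv d\pmod2$, make every $m_i$ odd. The sum then lies in the ball exactly when each coordinate is $\pm1$. For the $i$th coordinate this has probability $(1+o(1))\sqrt{8/(\pi m_i)}$. If $n\not\equiv d\pmod2$, make one $m_i$ even. That coordinate must vanish, which halves the asymptotic probability. Hence
\[
 c\Big(\frac{8d}\pi\Big)^{d/2}\le f(d)\le\Big(\frac{8d}\pi\Big)^{d/2}\qquad(d\ge1),
\]
and the same bounds hold with $\limsup$ in place of $\liminf$.

Thus the gain found in \cite{hps} cannot be compounded by gluing on many simplices, or by any other construction. That gain also shows that the orthonormal example is not exactly optimal. We do not determine the exact value of $f(d)$. Our constant $c$ is very small, and the proof gives no value for $n_0(d)$. A second estimate loses a factor exponential in $d$, but it is explicit and holds for all $n\ge d$ and all norms.

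\begin{theorem}\label{th:all}
Let $n\ge d\ge1$, and let $v_1,\ldots,v_n$ have norm at most one in a real normed space of dimension $d$. Then
\[
 \Prob\Big(\Big\lVert\sum_{i=1}^n\varepsilon_iv_i\Big\rVert\le d\Big)\ge\Big(\frac d{108\,n}\Big)^{d/2}.
\]
If the norm is Euclidean, the same bound holds at radius $\sqrt d$.
\end{theorem}

Only the number $108$ can be improved. For $n\equiv d\pmod2$, choose odd multiplicities $m_i\ge n/(3d)$ in the example above. Every signed sum has norm at least $d$ in $\ell_1^d$ and at least $\sqrt d$ in $\ell_2^d$. Equality has probability at most $\prod_i\sqrt{8/(\pi m_i)}\le(8d/n)^{d/2}$.

B\'ar\'any and Grinberg \cite{bg} found one signed sum of norm at most $d$ by rounding a vertex of a cube section. Zhao and Li \cite{zl} recently sharpened this method to reach the Euclidean radius $\sqrt{d-1}$ for unit vectors when $n\not\equiv d\pmod2$, improving on Hollom and Sorkin \cite{hs}. They combine vertex rounding with second and fourth moments of the signs, which constrain the Gram matrix of a family that is hard to balance. We follow them in starting from vertex rounding and use it to count signings. Nearly orthonormal families need separate treatment here, as they do in \cite{hjns,hs}.

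\subsection{Proof strategy}
The solutions of $Vx=0$ in $[-1,1]^n$ form a polytope, and every vertex rounds to a short signed sum. A random linear functional selects one vertex. We show that no signing receives much of the resulting probability, so many signings must occur. This gives Theorem~\ref{th:all}.

For Theorem~\ref{th:main} we must count without any exponential loss. Put $\Sigma=VV\T$, so that $\det\Sigma\le(n/d)^d$. At large scales the signed sum has density about $(2\pi)^{-d/2}(\det\Sigma)^{-1/2}\ge(d/(2\pi n))^{d/2}$ near the origin. If $\det\Sigma=o(n^d)$, vertex rounding on a bounded set of reserved columns gives more than we need. Otherwise there is a basis $U$ with many columns close to each of its members. Changing their signs moves the sum along an approximate translate of the lattice $2U\Z^d$.

We prove that the number of points of such a translate in the ball, multiplied by the covolume, is at least a constant times $4^d$. This accounts for the constant, since $4^d(d/(2\pi))^{d/2}=(8d/\pi)^{d/2}$. First we allow the squared radius to exceed $d$ by a fixed amount and count one Gram--Schmidt coordinate at a time. A moment estimate then produces this spare radius, unless the lattice is nearly cubic and the ball is centered near a deep hole. In that case the same estimate applies to a single cell, whose edges are actual columns of $V$. The approximation therefore costs nothing in the radius.

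\subsection{Rounding and the vertices of the cube section}
A coordinate of $x\in[-1,1]^m$ is \emph{free} if $|x_i|<1$. A \emph{rounding} of $x$ is a sign vector that agrees with $x$ off the free coordinates. The first lemma is classical \cite{beck,bg}.

\begin{lemma}[Vertex rounding]\label{lem:round}
Let $W=[w_1,\ldots,w_m]$ have rank at most $k$ and columns of norm at most one. Every vertex $x$ of $\{x\in[-1,1]^m:Wx=q\}$ has a rounding $\varepsilon$ with $\norm{W\varepsilon-q}\le k$. If the norm is Euclidean, it has one with $\norm{W\varepsilon-q}\le\sqrt k$.
\end{lemma}
\begin{proof}
The free columns at a vertex are independent, so there are at most $k$ of them. Nearest signs give $\norm{W(\varepsilon-x)}\le k$. In the Euclidean case, independent signs with means $x_i$ give $\E\norm{W(\varepsilon-x)}^2=\sum_i(1-x_i^2)\norm{w_i}^2\le k$.
\end{proof}

We use Ball's form of the Brascamp--Lieb inequality \cite{ball}. If $a_i\in\R^d$ are unit vectors, $c_i>0$, $\sum_ic_ia_ia_i\T=I$, and $h\ge0$ is integrable on $\R$, then
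\begin{equation}\label{eq:BL}
 \int_{\R^d}\prod_ih(\ip y{a_i})^{c_i}\,dy\le\Big(\int_\R h\Big)^d .
\end{equation}
The function $s\mapsto\log\cosh\sqrt s$ is concave and vanishes at zero. Hence
\begin{equation}\label{eq:cosh}
 \cosh(\eta t)\ge(\cosh t)^{\eta^2}\qquad(|\eta|\le1).
\end{equation}

The next proof sums over optimal bases, as in the formula of Bassett and Koenker for least absolute error regression \cite{bk}. Barvinok and Rudelson \cite{br} used \eqref{eq:BL} in a similar way to estimate volumes of polyhedra of small codimension.

\begin{prop}[Counting the vertices]\label{prop:count}
Let $V\in\R^{d\times n}$ have rank $d$ and put $K=\{x\in[-1,1]^n:Vx=0\}$. If $\mathcal G\subseteq\{\pm1\}^n$ contains a rounding of every vertex of $K$, then
\[
 |\mathcal G|\ge2^n(2\pi)^{-d}\binom nd^{-1/2}.
\]
\end{prop}
\begin{proof}
Let $g_1,\ldots,g_n$ be independent with the logistic density $1/(4\cosh^2(t/2))$. For $\sigma=\pm1$ we have
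\[
 \Prob\big(\sigma(g_i-t)>0\big)=\frac{e^{-\sigma t/2}}{2\cosh(t/2)} .
\]
The function $y\mapsto\sum_i|g_i-\ip y{v_i}|$ is convex, coercive and piecewise linear. It attains its minimum at a point $y$ where the columns indexed by $B=\{i:g_i=\ip y{v_i}\}$ span $\R^d$. Almost surely these columns are also independent, since a dependence would impose a linear equation on $g$. Let $\sigma_i$ be the sign of $g_i-\ip y{v_i}$ for $i\notin B$. Zero is a subgradient at $y$, so some $x\in K$ agrees with $\sigma$ off $B$.

Call $(B,\sigma)$ \emph{admissible} if $V_B$ is invertible and some $x\in K$ agrees with $\sigma$ off $B$. This $x$ is then a vertex of $K$. Let $A(B,\sigma)$ be the event that the solution of $V_B\T y=g_B$ satisfies $\sigma_i(g_i-\ip y{v_i})>0$ for all $i\notin B$. We have shown that almost surely this event occurs for some admissible pair. With $t_i=\ip y{v_i}$, the substitution $g_B=V_B\T y$ gives
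\[
 \Prob(A(B,\sigma))=|\det V_B|\int_{\R^d}\prod_{i\in B}\frac1{4\cosh^2(t_i/2)}\prod_{i\notin B}\frac{e^{-\sigma_it_i/2}}{2\cosh(t_i/2)}\,dy .
\]
Since $Vx=0$, we have $-\sum_{i\notin B}\sigma_it_i=\sum_{i\in B}x_it_i$. Also $e^{x_it_i/2}\le2\cosh(t_i/2)$. Thus
\[
 \Prob(A(B,\sigma))\le2^{-n}|\det V_B|\,J,\qquad J=\int_{\R^d}\prod_{i=1}^n\sech\frac{\ip y{v_i}}2\,dy .
\]

For each nonzero column write $\Sigma^{-1/2}v_i=\sqrt{c_i}\,a_i$ with $\norm{a_i}=1$. Then $\sum_ic_ia_ia_i\T=I$ and $c_i\le1$. Replace $y$ by $\Sigma^{-1/2}y$, apply \eqref{eq:cosh} with $\eta=\sqrt{c_i}$, and use \eqref{eq:BL} with $h(t)=\sech(t/2)$. As $\int h=2\pi$, we obtain $J\le(2\pi)^d(\det\Sigma)^{-1/2}$.

For each admissible pair, $\sigma$ is the restriction of a member of $\mathcal G$. So each $B$ occurs in at most $|\mathcal G|$ admissible pairs. The Cauchy--Schwarz inequality and the Cauchy--Binet formula give
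\[
 1\le2^{-n}|\mathcal G|\,J\sum_{|B|=d}|\det V_B|\le2^{-n}|\mathcal G|\,J\binom nd^{1/2}(\det\Sigma)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
Let $k$ be the rank of $V$. We may assume $k\ge1$. Apply Lemma~\ref{lem:round} and Proposition~\ref{prop:count} in the span of the columns. Since $\binom nk\le(en/k)^k$ and $4\pi^2e<108$, the probability is at least $(k/(108n))^{k/2}$. This expression decreases in $k$ for $k\le n$.
\end{proof}

\section{Lattice points with spare radius}
We slice a lattice along its Gram--Schmidt directions, as in Babai's rounding \cite{babai}, but keep every slice. A single function of the spare radius will bound the count in all dimensions.

Let $U=[u_1,\ldots,u_k]$ have independent columns of Euclidean length at most one, and put $\vol U=\sqrt{\det(U\T U)}$. For $x\in\R^k$ and $b\in\R$, define
\[
 N(U,x,b)=2^{-k}\vol U\cdot\#\{z\in(2\Z+1)^k:\norm{U(z-x)}^2<k+b\}.
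\]
For $k=0$ this is one if $b>0$ and zero otherwise.

Let $U'$ consist of the first $j$ columns. Let $\bar U$ consist of the other $k-j$ columns, projected onto the orthogonal complement of the span of $U'$. Write $\bar x$ and $\bar z$ for the last $k-j$ coordinates of $x$ and $z$. Then $\vol U=\vol U'\vol\bar U$. For fixed $\bar z$, the vector $U(z-x)$ is the orthogonal sum of $\bar U(\bar z-\bar x)$ and $U'(z'-x')$, where $z'$ consists of the first $j$ coordinates of $z$ and $x'=x'(\bar z)\in\R^j$. Therefore
\begin{equation}\label{eq:split}
 N(U,x,b)=\frac{\vol\bar U}{2^{k-j}}\sum_{\bar z}N\big(U',x'(\bar z),\,b+k-j-\norm{\bar U(\bar z-\bar x)}^2\big).
\end{equation}

For $j=k-1$ the sum runs over a progression $a+2\ell\Z$ with $0<\ell\le1$. Let $\mu=\mu_{\ell,a}$ give mass $\ell/2$ to each point of this progression. A closed interval $I$ satisfies
\begin{equation}\label{eq:mass}
 \Big|\mu(I)-\frac{|I|}4\Big|\le\frac\ell2,\qquad\text{and}\qquad\mu(I)\ge\frac{|I|}8\quad\text{if }|I|\ge2\ell .
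\end{equation}

\begin{lemma}[Two sums over a progression]\label{lem:sums}
There is an absolute constant $Y\ge5$ such that the following hold for all $0<\ell\le1$ and $a\in\R$. Some set $S$ satisfies
\begin{equation}\label{eq:inner}
 \mu(S)\le1,\qquad\int_Se^{3(1-y^2)}\,d\mu\ge1 .
\end{equation}
Moreover,
\begin{equation}\label{eq:outer}
 \int_{|y|\le Y}e^{\lambda(1-y^2)}\,d\mu\ge1+e^{-33}\qquad(0\le\lambda\le4).
\end{equation}
\end{lemma}
\begin{proof}
If $\ell\le1/2$, take $S=[-1/2,1/2]$. Its mass lies between $1/8$ and $1/2$ by \eqref{eq:mass}, and $e^{9/4}>8$. If $\ell>1/2$, let $S$ consist of two points $\ell(\eta\pm1)$ of the progression with $|\eta|\le1$. Its mass is $\ell$. With $s=3\ell^2$, the integral in \eqref{eq:inner} equals
\[
 \ell e^{3(1-\ell^2)}\cdot e^{-s\eta^2}\cosh(2s\eta).
\]
The first factor is at least one, since its logarithm is concave and is nonnegative at $\ell=1/2$ and $\ell=1$. As $s>\log2$, we have $\cosh2s\ge e^s$. The second factor is thus at least one by \eqref{eq:cosh}.

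For $\lambda\le1/100$, the interval $[-5,5]$ has mass at least two and contributes at least $2e^{-0.24}>3/2$ to \eqref{eq:outer}. Suppose $1/100\le\lambda\le4$, and put $q=e^{-\pi^2/(4\lambda\ell^2)}$ and $\theta=\pi a/\ell$. Poisson summation and Jacobi's triple product give
\[
\begin{aligned}
 \int_\R e^{-\lambda y^2}\,d\mu&=\frac14\sqrt{\frac\pi\lambda}\sum_{m\in\Z}q^{m^2}e^{im\theta}\\
 &=\frac14\sqrt{\frac\pi\lambda}\prod_{m\ge1}(1-q^{2m})(1+2q^{2m-1}\cos\theta+q^{4m-2}).
\end{aligned}
\]
The product is smallest at $\theta=\pi$. There it decreases in $q$, and hence in $\ell$. So the minimum occurs at $\ell=a=1$, where the progression consists of the odd integers. Keeping the points $\pm1$ and $\pm3$ gives
\[
 \int_\R e^{\lambda(1-y^2)}\,d\mu\ge1+e^{-8\lambda}\ge1+e^{-32}.
\]
Every unit interval has mass at most one. The contribution of $|y|>Y$ therefore tends to zero as $Y\to\infty$, uniformly in $\ell$, $a$ and $\lambda\in[1/100,4]$.
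\end{proof}

When little radius remains, only the nearest points can be used and \eqref{eq:inner} applies. The strict gain in \eqref{eq:outer} comes from points farther out. It allows us to bend an exponential function into a bounded one.

\begin{prop}[Spare radius]\label{prop:spare}
There is a nondecreasing function $\varphi:\R\to[0,1]$, positive on $(0,\infty)$, such that $N(U,x,b)\ge\varphi(b)$ for all $k$, $U$, $x$ and $b$.
\end{prop}
\begin{proof}
We construct $\varphi$, equal to zero on $(-\infty,0]$, so that
\begin{equation}\label{eq:sub}
 \int\varphi(b+1-y^2)\,d\mu_{\ell,a}(y)\ge\varphi(b)\qquad(0<\ell\le1,\ a,b\in\R).
\end{equation}
The proposition then holds for $k=0$, and follows by induction from \eqref{eq:split} with $j=k-1$.

The unbounded function $\varphi_0(b)=\max\{e^{3b}-1,0\}$ satisfies \eqref{eq:sub}. Indeed, by \eqref{eq:inner} the integral is at least
\[
 \int_S\big(e^{3b}e^{3(1-y^2)}-1\big)\,d\mu\ge e^{3b}-1,
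\]
and it is nonnegative. Choose $\tau>0$ with $e^{-\tau Y^4/2}(1+e^{-33})\ge1$. On $(0,\infty)$ put $\chi_0=\log\varphi_0$. This function is increasing and concave, with $\chi_0'\to3$ and $\chi_0''\to0$ at infinity. Choose $b_1>Y^2$ so that $\chi_0'\le4$ and $\chi_0''\ge-\tau$ on $[b_1-Y^2,\infty)$. Let $\chi=\chi_0$ on $(0,b_1]$, and extend it continuously by
\[
 \chi'(b)=\max\{\chi_0'(b_1)-\tau(b-b_1),\,0\}\qquad(b\ge b_1).
\]
Then $\chi$ is nondecreasing and eventually constant. On $[b_1-Y^2,\infty)$ its derivative is $\tau$-Lipschitz with values in $[0,4]$. Set $\varphi=e^{\chi-\sup\chi}$ on $(0,\infty)$.

If $b\le b_1-1$, all arguments in \eqref{eq:sub} are at most $b_1$, where $\varphi$ is a fixed multiple of $\varphi_0$. If $b>b_1-1$ and $|y|\le Y$, then both $b$ and $b+1-y^2$ exceed $b_1-Y^2$. Taylor's formula gives
\[
 \chi(b+1-y^2)\ge\chi(b)+\chi'(b)(1-y^2)-\tau Y^4/2 .
\]
Now \eqref{eq:outer} with $\lambda=\chi'(b)$ proves \eqref{eq:sub}.
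\end{proof}

\section{A moment bound near the cubic lattice}
If $U$ is orthonormal and $x=0$, the nearest lattice points all lie on the boundary of the ball, so $N(U,0,0)=0$. Measure the distance from this case by
\[
 \Delta(U,x)=\norm x^2-\log\det(U\T U),\qquad\text{and put}\quad\delta=10^{-4}.
\]
Hadamard's inequality gives $\Delta\ge0$. For small $\Delta$, the fluctuation of the squared length exceeds its bias. We exploit this by the fourth moment method \cite{berger}. The estimate is a counting counterpart of the moment calculation for near-extremal Gram matrices in \cite{zl}.

\begin{lemma}[Nearly cubic cells]\label{lem:cell}
Let $U$ have $k$ independent columns of length at most one. If $\Delta=\Delta(U,x)\le2\delta$, then at least $2^k/36^2$ vectors $\varepsilon\in\{\pm1\}^k$ satisfy
\[
 \norm{U(\varepsilon-x)}^2\le k-\Delta/2 .
\]
\end{lemma}
\begin{proof}
Let $G=U\T U$ have eigenvalues $\lambda_i$, and put $s=k-\tr G\ge0$. Then
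\[
 -\log\det G=s+\sum_i(\lambda_i-1-\log\lambda_i).
\]
All terms are nonnegative, so each is at most $2\delta$. This forces $\lambda_i\in[1/2,2]$, where $\lambda-1-\log\lambda\le(\lambda-1)^2$. Since $0\le1-G_{ii}\le1$, we obtain
\begin{equation}\label{eq:gram}
 -\log\det G\le s+\sum_i(1-G_{ii})^2+2\sum_{i<j}G_{ij}^2\le2s+2\sum_{i<j}G_{ij}^2 .
\end{equation}
Write $\norm{U(\varepsilon-x)}^2=k-s+x\T Gx+F(\varepsilon)$, where
\[
 F(\varepsilon)=2\sum_{i<j}G_{ij}\varepsilon_i\varepsilon_j-2\ip{Gx}\varepsilon,\qquad
 \omega^2=\E F^2=4\sum_{i<j}G_{ij}^2+4\norm{Gx}^2 .
\]
We have $2\norm{Gx}\ge\norm x$, so \eqref{eq:gram} gives $\Delta\le2s+\omega^2$. Also
\[
 x\T Gx\le\norm x\norm{Gx}\le\sqrt{2\delta}\,\omega/2\le\omega/72 .
\]

Bonami's lemma gives $\E F^4\le81\omega^4$ for polynomials of degree two in independent signs \cite[Chapter~9]{odonnell}. H\"older's inequality then gives $\E|F|\ge\omega/9$. As $\E F=0$, the negative part $F_-$ satisfies
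\[
 \frac\omega{18}\le\E F_-\le\frac\omega{36}+\omega\,\Prob\Big(F\le-\frac\omega{36}\Big)^{1/2}.
\]
Thus $F\le-\omega/36$ with probability at least $36^{-2}$. This also holds when $\omega=0$. On this event $\norm{U(\varepsilon-x)}^2\le k-s-\omega/72$. If $\omega\le1/36$, then $s+\omega/72\ge s+\omega^2/2\ge\Delta/2$. Otherwise $\omega/72>\delta\ge\Delta/2$.
\end{proof}

A block of nearly cubic coordinates now pays for the spare radius needed by all the others. Put $c_0=\varphi(\delta/4)/(2\cdot36^2)$.

\begin{prop}[Points in the open ball]\label{prop:lattice}
Let $U\in\R^{d\times d}$ be invertible with columns of length at most one, and let $x\in[-1,1]^d$. If $\Delta(U,x)\ge\delta$, then at least $c_02^d/|\det U|$ vectors $z\in(2\Z+1)^d$ satisfy $\norm{U(z-x)}<\sqrt d$.
\end{prop}
\begin{proof}
We must show that $N(U,x,0)\ge c_0$. Put $\eta=\delta/4$. Suppose first that for some $i$ either $|x_i|\ge\eta$, or $u_i$ is within distance $1-\eta$ of the span of the other columns. Reorder so that $i=d$, and let $\ell$ be the distance from $u_d$ to that span. Apply \eqref{eq:split} with $j=d-1$ and $y=\ell(z_d-x_d)$. If $\ell>1/2$, the point nearest to zero has $|y|=\ell(1-|x_d|)\le1-\eta$ and mass greater than $1/4$. If $\ell\le1/2$, the points with $|y|\le1/2$ have mass at least $1/8$ by \eqref{eq:mass}. All these points satisfy $1-y^2\ge\eta$. Proposition~\ref{prop:spare} gives $N(U,x,0)\ge\varphi(\eta)/8\ge c_0$.

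Otherwise $|x_i|<\eta$ for every $i$, and all Gram--Schmidt lengths $\ell_i$ of $U$ exceed $1-\eta$. Each term of
\[
 \Delta(U,x)=\sum_{i=1}^d(x_i^2-2\log\ell_i)
\]
then lies in $[0,\delta]$. Choose $j$ so that the terms with $i>j$ have sum in $[\delta,2\delta]$. In the notation of \eqref{eq:split}, this sum is $\Delta(\bar U,\bar x)$. In particular $\vol\bar U\ge e^{-\delta}>1/2$. By Lemma~\ref{lem:cell}, at least $2^{d-j}/36^2$ choices of $\bar z$ satisfy
\[
 d-j-\norm{\bar U(\bar z-\bar x)}^2\ge\delta/2 .
\]
Proposition~\ref{prop:spare} gives $N(U,x,0)\ge\varphi(\delta/2)/(2\cdot36^2)\ge c_0$.
\end{proof}

\section{Families with small covariance}
The lattice count will need many columns close to each member of a basis. When these are missing, the covariance is small and a constant depending on $d$ is enough. We first reach a large ball and then return to radius $\sqrt d$ by rounding. The test function in the next lemma is of the kind used by Cohn and Elkies \cite{ce}. Put $L=2d+6$.

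\begin{lemma}[A large ball]\label{lem:large}
There is $a_d>0$ such that every $V$ with columns of length at most one satisfies
\[
 \Prob(\norm{V\varepsilon}\le L)\ge a_d\det(I+\Sigma)^{-1/2}.
\]
\end{lemma}
\begin{proof}
For $\xi\in\R^d$ let $s=\max\{1/4-\norm\xi^2,0\}$ and $h_0(\xi)=s^3$. This function is $C^2$, and
\[
 (L^2-1)h_0+\nabla^2h_0=s\big((L^2-1)s^2-(6d+24)s+6\big)\ge0,
\]
because $(6d+24)^2\le24(L^2-1)$. Hence $h=h_0*(L^2h_0+\nabla^2h_0)$ is supported in the unit ball and satisfies $h\ge h_0*h_0\ge0$. Write $\check h(y)=\int h(\xi)e^{i\ip\xi y}\,d\xi$. Since $h_0$ is even, $\check h_0$ is real. Thus $\check h=(L^2-\norm y^2)\check h_0^2$ is bounded in terms of $d$, and is nonpositive for $\norm y>L$.

Using $\cos t\ge e^{-t^2}$ for $|t|\le1$, we get
\[
 \E\check h(V\varepsilon)=\int h(\xi)\prod_i\cos\ip\xi{v_i}\,d\xi\ge\int(h_0*h_0)(\xi)\,e^{-\xi\T\Sigma\xi}\,d\xi .
\]
On the ellipsoid $\xi\T(I+\Sigma)\xi\le1/4$, the last integrand is bounded below by a positive constant depending only on $d$. The volume of this ellipsoid is proportional to $\det(I+\Sigma)^{-1/2}$.
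\end{proof}

\begin{prop}[A determinant bound]\label{prop:det}
There is $b_d>0$ such that every $V$ with columns of length at most one satisfies $p(V)\ge b_d\det(I+\Sigma)^{-1/2}$.
\end{prop}
\begin{proof}
Let $B_2$ be the Euclidean unit ball, and set
\[
 \rho=\frac{\sqrt d-\sqrt{d-1}}4,\qquad\eta=\frac\rho{L\sqrt d},\qquad m=\lceil2L\sqrt d\,\rceil .
\]
Repeat the following step $m$ times. Among the remaining columns, choose a basis of their span with maximal volume and reserve it. Let $W$ consist of the reserved columns, of which there are at most $md$, and let $R$ consist of the others. Let $Z$ be the image of the cube under $W$, and let $H$ be the convex hull of zero and the columns of $\pm R$. By Cramer's rule, each column of $R$ has coefficients in $[-1,1]$ in each of the $m$ bases. Hence $mH\subseteq Z$.

By John's theorem, a centered ellipsoid $\mathcal E$ satisfies $H+\eta B_2\subseteq\mathcal E\subseteq\sqrt d\,(H+\eta B_2)$. Let $A$ be a linear map taking $\mathcal E$ onto $B_2$. Its operator norm is at most $1/\eta$, and the columns of $AR$ lie in $B_2$. Therefore
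\[
 \det(I+ARR\T A\T)\le\det(I+\eta^{-2}\Sigma)\le\eta^{-2d}\det(I+\Sigma).
\]
By Lemma~\ref{lem:large}, a random signed sum $y$ of $R$ lies in $L\mathcal E\subseteq\frac12Z+\rho B_2$ with probability at least $a_d\eta^d\det(I+\Sigma)^{-1/2}$. It suffices to show that each such $y$ admits signs with $\norm{y+W\varepsilon}\le\sqrt d$. We can then take $b_d=2^{-md}a_d\eta^d$.

If $2\rho B_2\subseteq Z$, then $-y\in Z$. The section $\{x:Wx=-y\}$ of the cube is nonempty, and Lemma~\ref{lem:round} gives the signs. Otherwise some unit vector $a$ satisfies $|\ip az|<2\rho$ for all $z\in Z$. Write $y=q+r$ with $q\in\frac12Z$ and $\norm r\le\rho$. Apply Lemma~\ref{lem:round} to the projections of $W$ and $-q$ onto $a^\perp$. It gives signs for which the projection of $q+W\varepsilon$ has length at most $\sqrt{d-1}$. The component along $a$ has length at most $3\rho$. Thus $\norm{y+W\varepsilon}\le\sqrt{d-1}+4\rho=\sqrt d$.
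\end{proof}

\section{Chains of nearly equal columns}
We now transfer the lattice count to signed sums. Fix an invertible $U=[u_1,\ldots,u_d]$ with columns of length at most one. Let $\gamma$ be the density of the image of a standard Gaussian vector under $U$. Fix a continuous function $w$ of compact support with $0\le w\le\gamma$ and $\int w>1/2$. For a function $h$ on $\R^d$ write $h_M(y)=M^{-d/2}h(y/\sqrt M)$.

\begin{lemma}[Nearly equal columns]\label{lem:chain}
The following holds for every sufficiently large odd $M$. Let $W_n$ be a sequence of matrices, each with $d$ groups of $M$ columns of length at most one. Suppose the columns of the $i$th group tend to $u_i$ as $n\to\infty$. Then for all large $n$ and all $y\in\R^d$,
\[
 \Prob(\norm{y+W_n\varepsilon}\le\sqrt d)\ge\tfrac12c_04^d\,w_M(y).
\]
\end{lemma}
\begin{proof}
We may assume that $y$ lies in the compact set $\Omega=\operatorname{supp}w_M$. For $\kappa\in(2\Z+1)^d\cap[-M,M]^d$, let $\beta(\kappa)$ be the probability that the signs in group $i$ add up to $\kappa_i$ for every $i$. Put
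\[
 A(y)=\{\kappa\in(2\Z+1)^d:\norm{y+U\kappa}\le2d+1\}.
\]
For $y\in\Omega$ and $\kappa\in A(y)$ we have $\kappa=-U^{-1}y+O(1)$ and $\kappa=O(\sqrt M)$, with constants depending only on $U$ and $w$. For large $M$ it follows that $A(y)\subseteq[-M,M]^d$. The de Moivre--Laplace theorem gives $\beta(\kappa)=(1+o(1))2^d(2\pi M)^{-d/2}e^{-\norm\kappa^2/(2M)}$ uniformly in this range. Hence, for large $M$,
\begin{equation}\label{eq:binom}
 \beta(\kappa)\ge\tfrac12\,2^d|\det U|\,\gamma_M(y)\ge\tfrac12\,2^d|\det U|\,w_M(y)\qquad(\kappa\in A(y)).
\end{equation}

Fix such an $M$ and order each group. Let $\Gamma(\kappa)$ be the signed sum with positive signs on the first $(M+\kappa_i)/2$ columns of group $i$ and negative signs elsewhere. As $n\to\infty$, $\Gamma(\kappa)$ tends to $U\kappa$, uniformly in the orders. For independent uniform orders, $\Gamma(\kappa)$ has the law of $W_n\varepsilon$ conditioned on the group totals $\kappa$. Thus
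\[
 \Prob(\norm{y+W_n\varepsilon}\le\sqrt d)=\E\sum_\kappa\beta(\kappa)\,\mathbf 1\{\norm{y+\Gamma(\kappa)}\le\sqrt d\},
\]
where the expectation is over the orders. Call $\kappa\in A(y)$ \emph{good} if $\norm{y+\Gamma(\kappa)}\le\sqrt d$. By \eqref{eq:binom}, it suffices to find $c_02^d/|\det U|$ good vectors for all large $n$, all $y\in\Omega$ and all orders.

Suppose this fails along a subsequence, for some orders and points $y_n$. We may assume $y_n\to y\in\Omega$. Write $y=-U(2m+x)$ with $m\in\Z^d$ and $x\in[-1,1]^d$. Then $y+U\kappa=U(z-x)$ for $z=\kappa-2m$. If $\Delta(U,x)\ge\delta$, Proposition~\ref{prop:lattice} gives at least $c_02^d/|\det U|$ vectors $\kappa$ with $\norm{y+U\kappa}<\sqrt d$. The inequality is strict, so all of them are good for large $n$. This is a contradiction.

If $\Delta(U,x)<\delta$, consider the $2^d$ vectors $\kappa=2m+\varepsilon$ with $\varepsilon\in\{\pm1\}^d$. They satisfy $\norm{y+U\kappa}\le2d$, so they belong to $A(y_n)$ for large $n$. Passing from $2m_i-1$ to $2m_i+1$ changes the sign of one column of group $i$. Let $U_n$ consist of these $d$ columns. Then
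\[
 y_n+\Gamma(2m+\varepsilon)=U_n(\varepsilon-x_n)\qquad(\varepsilon\in\{\pm1\}^d),
\]
where $U_n\to U$ and $x_n\to x$. The columns of $U_n$ have length at most one, and $\Delta(U_n,x_n)\le2\delta$ for large $n$. Lemma~\ref{lem:cell} gives at least $2^d/36^2$ good vectors. Since $|\det U|>1/2$, this number is at least $c_02^d/|\det U|$, again a contradiction.
\end{proof}

The remaining columns supply the point $y$. Their sum may have arithmetic structure at small scales, so we test it only at low frequencies.

\begin{lemma}[A minorant with low frequencies]\label{lem:minorant}
There is a continuous integrable function $\psi\le w$ with $\int\psi\ge1/2$ whose Fourier transform has compact support.
\end{lemma}
\begin{proof}
Take a Schwartz function $k\ge0$ with integral one and compactly supported Fourier transform. Put $k^t(y)=t^{-d}k(y/t)$, $h(y)=(1+\norm y)^{-d-1}$ and $H=h*k$. Then $H$ is continuous and integrable, and its Fourier transform has compact support. Since $h(y-z)\ge h(y)h(z)$, it is at least a positive multiple of $h$.

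As $t\to0$, $w*k^t$ tends to $w$ uniformly. Outside a fixed ball it is $O(t)h$, because $k^t(y)=O(t)\norm y^{-d-1}$. For each $\theta>0$ we therefore have $|w*k^t-w|\le\theta H$ when $t$ is small. Take $\psi=w*k^t-\theta H$ with $\theta\int H\le\int w-1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $c=c_0/5$ and fix $d$. Suppose that $p(V_n)<c(8d/(\pi n))^{d/2}$ along a sequence of families $V_n$ with $n\to\infty$ columns. Write $\Sigma_n=V_nV_n\T$. Proposition~\ref{prop:det} shows that $\det(I+\Sigma_n)$ is at least a positive multiple of $n^d$. The eigenvalues of $\Sigma_n$ are at most $n$, so $\Sigma_n\succeq\alpha nI$ for some $\alpha>0$ and all large $n$.

Pass to a subsequence along which the empirical distribution of the columns converges weakly to a measure $\nu$ on the closed unit ball. Then $\int vv\T\,d\nu\succeq\alpha I$, so the support of $\nu$ contains a basis $U$. Choose $w$ and $\psi$ for this basis. Fix an odd $M$ so large that Lemma~\ref{lem:chain} applies and the Fourier transform $\widehat{\psi_M}(\xi)=\widehat\psi(\sqrt M\xi)$ is supported in the unit ball. Let $W_n$ consist of the $M$ columns nearest to each $u_i$. These groups are disjoint for large $n$, and their columns tend to the $u_i$.

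Let $R_n$ consist of the other columns, let $y$ be their random signed sum, and put $\Sigma_n'=R_nR_n\T$. Conditioning on $y$ in Lemma~\ref{lem:chain} gives
\begin{equation}\label{eq:cond}
 p(V_n)\ge\tfrac12c_04^d\,\E w_M(y)\ge\tfrac12c_04^d\,\E\psi_M(y).
\end{equation}
By Fourier inversion,
\[
 \E\psi_M(y)=(2\pi)^{-d}\int_{\norm\xi\le1}\widehat{\psi_M}(\xi)\prod_{v\in R_n}\cos\ip\xi v\,d\xi .
\]
Substitute $\xi=(\Sigma_n')^{-1/2}\zeta$. Since $\Sigma_n'\succeq(\alpha n-dM)I$, for fixed $\zeta$ we have $\xi\to0$, and the product tends to $e^{-\norm\zeta^2/2}$. On the domain of integration the product lies between zero and this limit, because $0\le\cos t\le e^{-t^2/2}$ for $|t|\le1$. Dominated convergence gives
\[
 \E\psi_M(y)=(1+o(1))\frac{\int\psi}{(2\pi)^{d/2}(\det\Sigma_n')^{1/2}}\ge\Big(\frac12-o(1)\Big)\Big(\frac d{2\pi n}\Big)^{d/2}.
\]
The last step uses $\tr\Sigma_n'\le n$ and the arithmetic--geometric mean inequality. Now \eqref{eq:cond} gives $p(V_n)\ge(c_0/4-o(1))(8d/(\pi n))^{d/2}$, contrary to the choice of $V_n$.
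\end{proof}

\end{document}
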